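\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Hb}{\overline{H}}

\title{Sharp exponential approximation under increasing failure rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest possible Kolmogorov distance between a distribution with increasing failure rate and the exponential distribution of the same mean is found for every value of the coefficient of variation $c$. The extremal law is a shifted exponential when $c$ exceeds a constant $c_0\approx0.1729$, and a truncated exponential otherwise. Among log-concave densities the shifted exponential is always extremal. Under decreasing mean residual life, exact bounds are given in both Kolmogorov and total variation distance. Further results concern birth--death passage times, geometric approximation, and the IFRA and NBU classes.
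\end{abstract}

\section{Introduction}\label{intro}

Lifetimes and times to rare events are often nearly exponential; see Keilson (1979). In general two moments cannot detect this. They can do so within the ageing classes of reliability theory, where the exponential is the only law whose standard deviation equals its mean. A classical problem is to find, for each class, the best error bound that depends on these two moments alone.

Let $X>0$ have mean $\mu<\infty$, variance $\sigma^2$, distribution function $F$ and survival function $\Fb=1-F$. Write
\[
c=\sigma/\mu,\qquad \rho=(1-c^2)/2,
\]
and let $m(x)=E[X-x\mid X>x]$ be the mean residual life, with $m(x)=0$ if $\Fb(x)=0$. We denote by $\xi$ an exponential variable of mean one, and put
\[
d_K(X)=\sup_{t\geq0}|\Fb(t)-e^{-t/\mu}|,\qquad
d_{TV}(X)=\sup_{B}|P(X\in B)-P(\mu\xi\in B)|,
\]
where $B$ ranges over Borel sets. The classes that concern us are the following.
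\begin{itemize}
\item Increasing failure rate (IFR): $\log\Fb$ is concave on $[0,\infty)$. An atom at the right end of the support is allowed.
\item Increasing failure rate average (IFRA): $-x^{-1}\log\Fb(x)$ is non-decreasing.
\item New better than used (NBU): $\Fb(x+z)\leq\Fb(x)\Fb(z)$ for $x,z\geq0$.
\item Decreasing mean residual life (DMRL): $m$ is non-increasing.
\item New better than used in expectation (NBUE): $m\leq\mu$.
\end{itemize}
We have IFR $\Rightarrow$ IFRA $\Rightarrow$ NBU $\Rightarrow$ NBUE and IFR $\Rightarrow$ DMRL $\Rightarrow$ NBUE. If $X$ has a log-concave density, then both $F$ and $\Fb$ are log-concave. See Barlow and Proschan (1975) for these standard facts.

The exact bound on $d_K(X)$ is known in several cases. Brown (1983) found it for increasing mean residual life. For NBUE laws, Brown and Ge (1984) gave a bound of order $\sqrt\rho$, and Daley (1988) obtained the exact bound $1-\exp(-\sqrt{2\rho})$. Daley also settled the dual and harmonic versions of that class. Brown (2015) found exact bounds in terms of the mean and an upper bound on the failure rate. For IFR laws, Brown (1987) proved that
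\begin{equation}\label{brown}
d_K(X)\leq2\rho=1-c^2,
\end{equation}
and DMRL laws were studied by Cheng and He (1989) and Brown (2015). To our knowledge, the exact bound for the IFR class has remained open.

We settle this problem here. The answer, for $0<c<1$, is
\[
\max\left\{1-e^{-(1-c)},\;y-y^{1/(1-y)}\right\},\quad\mbox{where }y\in(0,1)\mbox{ solves }\;
c^2=\frac{1-y^2+2y\log y}{(1-y)^2}.
\]
As $\rho\to0$ this is $\rho+O(\rho^3)$, half the bound (\ref{brown}).

Closely related work concerns $\Fb(t)$ at one fixed $t$. Barlow and Marshall (1964) gave sharp bounds for IFR laws with two prescribed moments, in implicit form, and we use their method of comparison with piecewise exponential laws. For log-concave densities see Pinelis (2026) and Grechuk and Zabarankin (2026). The new step in our proof is to choose coordinates in which the moment $\rho$ is concave along each level curve of the approximation error. This leaves only two candidates for the extremal law.

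Section \ref{comp} contains two inequalities derived from stochastic orderings. Section \ref{ifr} gives the exact bounds for IFR laws and for log-concave densities, with an application to birth--death processes. In Section \ref{dmrl} we treat DMRL laws, for which (\ref{brown}) turns out to hold in total variation, and we give a geometric counterpart. Section \ref{nbu} deals with the IFRA and NBU classes, where we determine the best bound to first order only.

\section{Two comparison inequalities}\label{comp}

Since $c$, $d_K$ and $d_{TV}$ do not depend on scale, we take $\mu=1$ in all proofs about exponential approximation. Then $d_K(X)$ is the larger of
\begin{equation}\label{two}
\sup_{t\geq0}\{e^{-t}-\Fb(t)\}\qquad\mbox{and}\qquad\sup_{t\geq0}\{P(X\geq t)-e^{-t}\}.
\end{equation}
The second supremum is the one that requires work. Whenever $P(X\geq t)>e^{-t}$, we write
\begin{equation}\label{coord}
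y=P(X\geq t)=e^{-\lambda},\qquad u=t-\lambda>0,\qquad
\delta=y-e^{-t}=e^{-\lambda}(1-e^{-u}).
\end{equation}

\subsection{A bound from the usual stochastic order}

The equilibrium distribution of $X$ has survival function $\Gb(x)=\int_x^\infty\Fb(z)\,dz$. Since $\Gb=m\Fb$, the NBUE property says that $\Gb\leq\Fb$; that is, this distribution is stochastically smaller than that of $X$. The same transformation underlies the version of Stein's method developed by Pek\"oz and R\"ollin (2011). The estimates below are of the kind used by Brown and Ge (1984) and Daley (1988), and we prove them for completeness.

\begin{proposition}\label{first}
Let $X$ be NBUE with $\mu=1$. Then $\sigma^2<\infty$,
\begin{equation}\label{rho}
\rho=\int_0^\infty[\Fb(x)-\Gb(x)]\,dx\geq0,
\end{equation}
and, for all $t\geq0$,
\begin{equation}\label{lower}
\Gb(t)\leq e^{-t},\qquad e^{-t}-\Fb(t)\leq\rho.
\end{equation}
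In the situation of (\ref{coord}),
\begin{equation}\label{local}
0\leq\Gb(t)\leq y(1-u),\qquad \int_\lambda^t[\Fb(x)-\Gb(x)]\,dx\geq\frac{yu^2}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Integrating the derivative of $e^x\Gb(x)$ gives
\begin{equation}\label{stein}
e^{-t}-\Gb(t)=\int_0^te^{-(t-x)}[\Fb(x)-\Gb(x)]\,dx.
\end{equation}
The integrand is non-negative, so $\Gb(t)\leq e^{-t}$. Hence $E[X^2]=2\int_0^\infty\Gb(x)\,dx$ is finite, and (\ref{rho}) follows. The right-hand side of (\ref{stein}) is then at most $\rho$. As $\Fb\geq\Gb$, this proves (\ref{lower}).

For (\ref{local}), note that $\Gb(\lambda)\leq y$ and that $\Fb\geq y$ on $[0,t)$. Therefore $\Gb(x)\leq y-y(x-\lambda)$ on $[\lambda,t]$, and $\Fb(x)-\Gb(x)\geq y(x-\lambda)$ on $[\lambda,t)$.
\end{proof}

\subsection{A bound from the convex order}

For $\lambda\geq0$ define
\[
\omega(\lambda)=\frac{\lambda}{e^\lambda-1},\qquad
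\kappa(\lambda)=\frac{e^\lambda-1-\lambda}{\lambda^2}=\sum_{k=0}^\infty\frac{\lambda^k}{(k+2)!},
\]
with $\omega(0)=1$ and $\kappa(0)=1/2$. The function $\omega$ decreases strictly to $0$. Our next proof uses the single-crossing criterion for the convex order of Karlin and Novikoff (1963).

\begin{proposition}\label{second}
Let $X$ be IFR with $\mu=1$. In the situation of (\ref{coord}),
\begin{equation}\label{key}
u\leq\omega(\lambda)\qquad\mbox{and}\qquad\rho\geq u-u^2\kappa(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Concavity of $\log\Fb$ gives $\Fb(x)\geq e^{-\lambda x/t}$ on $[0,t)$. Consequently
\[
0\leq1-\int_0^te^{-\lambda x/t}\,dx=y\theta,\qquad\mbox{where }\;\theta=1-\frac{u}{\omega(\lambda)}.
\]
This is the first inequality. Now set
\begin{equation}\label{H}
\Hb(x)=e^{-\lambda x/t}\quad(0\leq x<t),\qquad \Hb(x)=ye^{-(x-t)/\theta}\quad(x\geq t),
\end{equation}
with $\Hb=0$ on $[t,\infty)$ if $\theta=0$. Both $\Fb$ and $\Hb$ have integral one, and $\Fb\geq\Hb$ on $[0,t)$.

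If $\Fb(t)=0$, then $\Fb\leq\Hb$ on $[t,\infty)$. If $\Fb(t)>0$, then $\theta>0$ and $\Fb$ is continuous at $t$, so $\log\Fb-\log\Hb$ is concave on $[t,\infty)$ and vanishes at $t$. In both cases there is $x_0\in[t,\infty]$ such that $\Fb\geq\Hb$ to the left of $x_0$ and $\Fb\leq\Hb$ to its right. If $x_0=\infty$ the two functions agree almost everywhere. Otherwise $\int_0^\infty(x-x_0)[\Fb(x)-\Hb(x)]\,dx\leq0$. Thus
\[
1-\rho=\int_0^\infty x\Fb(x)\,dx\leq\int_0^\infty x\Hb(x)\,dx.
\]
It remains to evaluate the last integral. For $\lambda>0$ put $z=u/\lambda$ and $a=1+z$. Then $t=a\lambda$, $y\theta=1-a(1-y)$ and $\theta=a-ze^\lambda$, so that
\begin{align}
\int_0^\infty x\Hb(x)\,dx&=a^2(1-y)-aty+y\theta(t+\theta)\nonumber\\
&=a^2-2az+z^2e^\lambda-zt\;=\;1-u+u^2\kappa(\lambda).\label{momH}
\end{align}
For $\lambda=0$ the integral is $u^2/2+1-u$, in agreement with (\ref{momH}).
\end{proof}

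\section{Increasing failure rate}\label{ifr}

\subsection{Main results}

For $\lambda>0$ let
\[
V(\lambda)=\frac{\sinh\lambda-\lambda}{\cosh\lambda-1},\qquad
J(\lambda)=e^{-\lambda}\left(1-e^{-\omega(\lambda)}\right),
\]
and put $V(0)=0$ and $J(0)=1-e^{-1}$. The function $J$ decreases strictly to $0$. Since $V(\lambda)$ is the average of $\tanh(x/2)$ over $[0,\lambda]$ with weight $\sinh x$, it increases strictly from $0$ to $1$. We may therefore define, for $0\leq c\leq1$,
\[
S(c)=1-e^{c-1},\qquad T(c)=J\left(V^{-1}(c^2)\right),
\]
with $T(1)=0$. Substituting $y=e^{-\lambda}$ gives the form of $T$ quoted in Section \ref{intro}.

\begin{theorem}\label{main}
If $X$ is IFR, then
\begin{equation}\label{mainbd}
d_K(X)\leq\max\{S(c),T(c)\}.
\end{equation}
For every $c\in[0,1]$, some IFR law with coefficient of variation $c$ gives equality. Moreover, there is $c_0\in(0.12,0.25)$ such that $T>S$ on $(0,c_0)$ and $T<S$ on $(c_0,1)$.
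\end{theorem}

Solving $S=T$ numerically gives $c_0\approx0.1729$. For $c\geq c_0$, equality holds for the shifted exponential $1-c+c\xi$. For $0<c\leq c_0$, it holds for the truncated exponential $\min(\xi,\lambda)$ with $V(\lambda)=c^2$. The second regime disappears under a stronger hypothesis.

\begin{theorem}\label{lc}
If $X$ has a log-concave density, then
\begin{equation}\label{lcbd}
d_K(X)\leq1-e^{-(1-c)}.
\end{equation}
For every $c\in(0,1]$, equality holds when $X=1-c+c\xi$.
\end{theorem}

Since $\rho=(1-c)-(1-c)^2/2$, Taylor's formula shows that
\begin{equation}\label{Srho}
\rho\leq S(c)\leq\rho+(1-c)^3/6.
\end{equation}
Both theorems are proved in Section \ref{proofs}, after we have illustrated them.

\subsection{Applications}

\begin{example}
Take a birth--death process on $\{0,1,\ldots\}$ with birth rates $\alpha_j>0$ and death rates $\beta_j\geq0$, where $\beta_0=0$. Let $X$ be its passage time from $0$ to $n$. This is distributed as a sum of $n$ independent exponential variables (Keilson (1979)), and so has a log-concave density. Conditioning on the first jump shows that the first two moments $e_j$ and $s_j$ of the passage time from $j$ to $j+1$ satisfy
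\[
e_j=\frac{1+\beta_je_{j-1}}{\alpha_j},\qquad s_j=2e_j^2+\frac{\beta_j}{\alpha_j}s_{j-1}.
\]
These passage times are independent, so Theorem \ref{lc} gives a bound that needs no eigenvalues.

\begin{corollary}
For the passage time from $0$ to $n$,
\[
d_K(X)\leq1-\exp\left\{\frac{\big(\sum_{j<n}(s_j-e_j^2)\big)^{1/2}}{\sum_{j<n}e_j}-1\right\}.
\]
\end{corollary}

For instance, let $X$ be the time taken by an initially empty M/M/1 queue, with arrival rate $1$ and service rate $2$, to reach length $5$. Then $\mu=57$ and $\sigma^2=3045$. Our bound is $0.0314$, while (\ref{brown}) gives $0.0628$.

No smaller continuous function of $c$ is valid for all birth--death processes. Indeed, take a pure birth process with one rate equal to $1/c$ and $n-1$ rates equal to $(n-1)/(1-c)$. As $n\to\infty$, its passage time converges to $1-c+c\xi$, in law and in its first two moments.
\end{example}

\begin{example}
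Table \ref{tab} compares our bounds with those of Brown (1987) and Daley (1988), both of which apply to IFR laws. It includes the DMRL bound from Section \ref{dmrl}.
\end{example}

\begin{table}[ht]
\centering
\caption{Bounds on $d_K(X)$ from (a) Theorem \ref{lc}, (b) Theorem \ref{main}, (c) Theorem \ref{dm}, (d) Brown (1987) and (e) Daley (1988).}\label{tab}
\medskip
\begin{tabular}{lccccccc}
\hline
$c$ & 0.05 & 0.10 & 0.25 & 0.50 & 0.75 & 0.90 & 0.99\\
\hline
(a) & 0.6133 & 0.5934 & 0.5276 & 0.3935 & 0.2212 & 0.0952 & 0.0100\\
(b) & 0.6260 & 0.6081 & 0.5276 & 0.3935 & 0.2212 & 0.0952 & 0.0100\\
(c) & 0.6305 & 0.6258 & 0.5926 & 0.4741 & 0.2766 & 0.1201 & 0.0126\\
\hline
(d) & 0.9975 & 0.9900 & 0.9375 & 0.7500 & 0.4375 & 0.1900 & 0.0199\\
(e) & 0.6317 & 0.6303 & 0.6203 & 0.5794 & 0.4839 & 0.3533 & 0.1316\\
\hline
\end{tabular}
\end{table}

\subsection{Proof of Theorems \ref{main} and \ref{lc}}\label{proofs}

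We shall use the identity
\begin{equation}\label{Vid}
1-2\left[\omega(\lambda)-\omega(\lambda)^2\kappa(\lambda)\right]
=\frac{e^{2\lambda}-1-2\lambda e^\lambda}{(e^\lambda-1)^2}=V(\lambda),
\end{equation}
which extends to $\lambda=0$ by continuity.

\medskip
{\it Step (1): the upper bound}. By (\ref{lower}) and (\ref{Srho}), the first supremum in (\ref{two}) is at most $S(c)$. Fix $t$ with $P(X\geq t)>e^{-t}$, and let $\lambda$, $u$ and $\delta$ be as in (\ref{coord}). We must show that $\delta\leq\max\{S(c),T(c)\}$.

Keeping $\delta$ fixed, define
\[
v_0=-\log(1-\delta),\qquad\Lambda(v)=\log\frac{1-e^{-v}}{\delta}.
\]
Then $\Lambda$ is increasing, $\Lambda(v_0)=0$ and $\Lambda(u)=\lambda$. Hence $0<v_0\leq u\leq1$. The continuous function $v-\omega(\Lambda(v))$ is non-positive at $v=u$, by (\ref{key}), and non-negative at $v=1$. It therefore has a zero $v_1\in[u,1]$. Writing $\lambda_1=\Lambda(v_1)$, we have
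\[
v_1=\omega(\lambda_1)\qquad\mbox{and}\qquad\delta=J(\lambda_1).
\]

Now consider $R(v)=v-v^2\kappa(\Lambda(v))$ on $[v_0,1]$. Since $\Lambda'(v)=1/(e^v-1)$,
\[
R'(v)=1-2v\,\kappa(\Lambda(v))-\frac{v^2}{e^v-1}\,\kappa'(\Lambda(v)).
\]
The power series of $\kappa$ shows that $\kappa$ and $\kappa'$ are positive and increasing. The function $v^2/(e^v-1)$ is also increasing on $(0,1]$, because $2(1-e^{-v})>v$ there. Thus $R'$ is decreasing and $R$ is concave. By (\ref{key}),
\[
\rho\geq R(u)\geq\min\{R(v_0),R(v_1)\}.
\]
We have $1-2R(v_0)=(1-v_0)^2$, while $1-2R(v_1)=V(\lambda_1)$ by (\ref{Vid}). As $c^2=1-2\rho$, one of two cases must occur.
\begin{itemize}
\item If $c\leq1-v_0$, then $\delta=1-e^{-v_0}\leq S(c)$.
\item If $c^2\leq V(\lambda_1)$, then $\delta=J(\lambda_1)\leq T(c)$, because $J$ is decreasing.
\end{itemize}
This proves (\ref{mainbd}).

\medskip
{\it Step (2): equality}. The variable $1-c+c\xi$ is IFR with mean one and standard deviation $c$. At $t=1-c$ it has $P(X\geq t)-e^{-t}=S(c)$.

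For $\lambda>0$, the variable $\min(\xi,\lambda)/(1-e^{-\lambda})$ is IFR with mean one. Its survival function is (\ref{H}) with $t=\lambda+\omega(\lambda)$, $u=\omega(\lambda)$ and $\theta=0$. By (\ref{momH}) and (\ref{Vid}) it has $c^2=V(\lambda)$, and at this $t$ it has $P(X\geq t)-e^{-t}=J(\lambda)=T(c)$.

Since $S=T$ at $c=0$ and at $c=1$, the bound is attained for every $c\in[0,1]$.

\medskip
{\it Step (3): the change of extremal law}. For $\lambda>0$ write $c=\sqrt{V(\lambda)}$ and $\Phi(\lambda)=J(\lambda)-S(c)$. The function
\[
\sinh\lambda-\lambda-\tfrac23(\cosh\lambda-1)\tanh(\lambda/2)
\]
vanishes at $0$ and has derivative $\frac13(\cosh\lambda-1)\tanh^2(\lambda/2)\geq0$. Hence
\begin{equation}\label{Vbd}
V(\lambda)\geq\tfrac23\tanh(\lambda/2),\qquad V'(\lambda)=1-V(\lambda)\coth(\lambda/2)\leq\tfrac13.
\end{equation}
We consider three ranges of $c$.

Suppose first that $c\leq0.12$. Then $x=\tanh(\lambda/2)$ satisfies $x\leq3c^2/2\leq0.0216$, and so
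\[
\lambda\leq\frac{2x}{1-x^2}\leq3.01c^2<\frac ce.
\]
As $\lambda+\omega(\lambda)\geq1$, we obtain
\[
1-J(\lambda)=1-e^{-\lambda}+e^{-\lambda-\omega(\lambda)}\leq\lambda+e^{-1}<e^{-1}(1+c)<e^{c-1}.
\]
Thus $\Phi(\lambda)>0$.

Suppose next that $c\geq1/2$. Then $\lambda>\log2$, since $V(\log2)=3-4\log2<1/4$. Comparing power series gives $\omega(\lambda)\kappa(\lambda)\leq1/2$. By (\ref{Vid}) and (\ref{Srho}),
\[
J(\lambda)<\frac{\omega(\lambda)}{2}\leq\omega(\lambda)-\omega(\lambda)^2\kappa(\lambda)=\frac{1-c^2}{2}\leq S(c).
\]
Thus $\Phi(\lambda)<0$.

Finally, suppose that $0.12\leq c\leq1/2$ and $\Phi(\lambda)=0$. We have $J'\leq-J$ because $\omega$ is decreasing, and $dc/d\lambda\leq1/(6c)$ by (\ref{Vbd}). Therefore
\[
\Phi'(\lambda)\leq-(1-e^{c-1})+\frac{e^{c-1}}{6c}=\frac{e^{c-1}}{6c}\left[1-6c(e^{1-c}-1)\right].
\]
The function $6c(e^{1-c}-1)$ is concave on $[0,1]$, and exceeds $1.01$ at both $c=0.12$ and $c=1/2$. Hence $\Phi'<0$ at every zero of $\Phi$.

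It follows that $\Phi$ has exactly one positive zero, and the corresponding value $c_0$ exceeds $0.12$. At $\lambda=3/16$ we have $c\leq1/4$ by (\ref{Vbd}), and
\[
J(\lambda)\leq e^{-3/16}(1-e^{-1})<0.525<S(1/4)\leq S(c).
\]
So $c_0<1/4$, and Theorem \ref{main} is proved.

\medskip
{\it Step (4): log-concave densities}. A crude lower bound on the left tail will be enough.

\begin{lemma}\label{tail}
If $Y$ has a log-concave density, mean zero and variance one, then
\[
P(Y<x-1)\geq\min\{x/7,\,1/2\},\qquad x\geq0.
\]
\end{lemma}

\begin{proof}
For $x\geq2$ this follows from Cantelli's inequality. Let $F_Y$ be the distribution function of $Y$. Jensen's inequality for the concave function $\log F_Y$ gives the well-known bound
\[
p_0=P(Y<0)\geq\exp\{E\log F_Y(Y)\}=e^{-1}.
\]
Since $e^{-1}>2/7$, this covers $1\leq x\leq2$.

Now let $0\leq x<1$ and $k=1-x$. Write
\[
p=P(Y<-k),\qquad r=E[Y+k\mid Y>-k],\qquad \ell=E[-k-Y\mid Y<-k],
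\]
with $\ell=0$ if $p=0$. Both conditional laws appearing here are log-concave on $(0,\infty)$. By (\ref{rho}), each has second moment at most twice its squared mean. Thus
\[
k=(1-p)r-p\ell,\qquad 1+k^2\leq2(1-p)r^2+2p\ell^2.
\]
Eliminating $r$, we find that
\begin{equation}\label{odds}
1-k^2\leq\frac{2p}{1-p}\,(k+\ell)^2.
\end{equation}

The variable $-Y$ has a non-increasing mean residual life, so $\ell\leq\ell_0=E[-Y\mid Y<0]$. The variance of $E[Y\mid I_{(Y<0)}]$ equals $\ell_0^2p_0/(1-p_0)$ and is at most one. Hence $\ell^2\leq e-1<16/9$. On $[0,1]$ the convex function $(k+4/3)^2/(1+k)$ is at most $49/18$. Inserting this in (\ref{odds}) gives $p/(1-p)\geq9x/49$, and so $p\geq9x/58\geq x/7$.
\end{proof}

Let $X$ have a log-concave density and mean one. If $c\geq1/4$, then (\ref{lcbd}) follows from Theorem \ref{main}. Suppose that $c<1/4$. As in Step (1), only the second supremum in (\ref{two}) needs attention, and $P(X\geq t)-e^{-t}\leq S(c)$ is immediate for $t\leq1-c$.

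For $t=1-c+cx$ with $x>0$, apply Lemma \ref{tail} to $Y=(X-1)/c$. Since $e^{c-1}<1/2$ and $ce^{c-1}<1/7$,
\[
e^{c-1}-e^{-t}=e^{c-1}(1-e^{-cx})\leq\min\{x/7,\,1/2\}\leq P(X<t).
\]
This rearranges to $P(X\geq t)-e^{-t}\leq S(c)$. The case of equality was checked in Step (2), so the proof of Theorem \ref{lc} is complete.

\section{Decreasing mean residual life}\label{dmrl}

\subsection{Exponential approximation}

In the DMRL class the exact bounds are linear in $\rho$, and a single family attains both of them.

\begin{theorem}\label{dm}
If $X$ is DMRL, then
\begin{equation}\label{dmbd}
d_{TV}(X)\leq1-c^2\qquad\mbox{and}\qquad d_K(X)\leq(1-e^{-1})(1-c^2).
\end{equation}
For every $c\in[0,1]$, some DMRL law with coefficient of variation $c$ gives equality in both bounds.
\end{theorem}

The first inequality extends (\ref{brown}) to a stronger metric and a larger class. The second is attained for each $c$, so it is at least as strong as any earlier two-moment estimate for this class, such as that of Cheng and He (1989).

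\begin{proof}
Let $b\leq\infty$ be the right end of the support. An atom in $(0,b)$ would make $m=\Gb/\Fb$ jump upwards, so $F$ and $m$ are continuous on $[0,b)$. We have $m\leq1$, and hence $\Gb^2/\Fb=m\Gb\to0$ as $x\uparrow b$. Integration by parts gives
\begin{equation}\label{pyke}
E[m(X)^2]=\int_{[0,b)}\Gb^2\,d(1/\Fb)=-1+2\int_0^b\Gb(x)\,dx=c^2.
\end{equation}
This is a classical formula for the variance; see Hall and Wellner (1981).

Applying the product rule to $\Gb=m\Fb$ gives the following relation between measures on $[0,b)$:
\[
m\,dF=\Fb\,dx+\Fb\,dm\leq\Fb\,dx.
\]
Consider the measure $d\nu=m^2\,dF$. It satisfies $d\nu\leq dF$, and by (\ref{lower}) it also satisfies
\[
d\nu\leq m\Fb\,dx=\Gb\,dx\leq e^{-x}\,dx.
\]
The laws of $X$ and $\xi$ therefore dominate a common measure, whose mass is $c^2$ by (\ref{pyke}). This proves the total variation bound.

We turn to the Kolmogorov distance. The first supremum in (\ref{two}) is at most $\rho\leq(1-e^{-1})(1-c^2)$. In the situation of (\ref{coord}), we claim that $m(X)\leq1-u$ almost surely on $\{X\geq t\}$. If $t<b$, then $m(t)=\Gb(t)/y\leq1-u$ by (\ref{local}), and $m$ is non-increasing. If $t=b$, then $m(X)=0$ on this event. The claim and (\ref{pyke}) give
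\[
1-c^2=E[1-m(X)^2]\geq yu(2-u).
\]
The function $(1-e^{-1})u(2-u)-(1-e^{-u})$ is concave on $[0,1]$ and vanishes at both ends, so it is non-negative. Hence
\[
\delta=y(1-e^{-u})\leq(1-e^{-1})(1-c^2).
\]

For equality, fix $s\geq0$, and let $X=\xi$ if $\xi\leq s$ and $X=s+1$ otherwise. Then $\mu=1$ and $m(x)=\min\{1,(s+1-x)_+\}$. So $X$ is DMRL, and $c^2=1-e^{-s}$ by (\ref{pyke}). The atom at $s+1$ shows that $d_{TV}(X)\geq e^{-s}$ and $d_K(X)\geq e^{-s}-e^{-s-1}$. The case $c=1$ is given by $X=\xi$.
\end{proof}

\subsection{Geometric approximation}

The construction of $\nu$ has a discrete version. Let $W$ take values in $\{0,1,\ldots\}$, with mean $\mu\in(0,\infty)$. Put $m_k=E[W-k\mid W\geq k]$, with $m_k=0$ if $P(W\geq k)=0$. Let $Z$ be geometric with the same mean, so that $P(Z=k)=(1-q)q^k$ with $q=\mu/(1+\mu)$.

\begin{theorem}\label{geom}
If the sequence $(m_k)$ is non-increasing, then
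\begin{equation}\label{geombd}
\sup_B|P(W\in B)-P(Z\in B)|\leq1-\frac{\mathrm{Var}(W)}{\mu(1+\mu)}.
\end{equation}
\end{theorem}

For discrete IFR laws, Obretenov (1981) bounded the Kolmogorov distance by $q$ times the right-hand side of (\ref{geombd}); see Daly (2016, Section 2). In total variation no constant factor smaller than one is possible, as is seen by taking $W$ equal to a large integer.

\begin{proof}
Let $G_k=E(W-k)_+$. Then
\[
G_k=P(W\geq k)\,m_k=P(W\geq k+1)(1+m_{k+1}).
\]
It follows that $G_km_{k+1}=G_{k+1}(1+m_{k+1})$. As $m_{k+1}\leq m_0=\mu$, we get $G_k\leq\mu q^k$. It also follows that
\[
w_k:=P(W=k)\,m_k(1+m_{k+1})=G_k(1+m_{k+1}-m_k).
\]
The first expression is at most $\mu(1+\mu)P(W=k)$. The second is at most $G_k\leq\mu(1+\mu)P(Z=k)$. Finally,
\[
\sum_{k\geq0}w_k=\sum_{k\geq0}G_k+\sum_{k\geq1}G_k(1+m_k)-\sum_{k\geq0}G_km_k
=2\sum_{k\geq0}G_k-\mu-\mu^2=\mathrm{Var}(W).
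\]
Both laws therefore dominate a measure of mass $\mathrm{Var}(W)/[\mu(1+\mu)]$.
\end{proof}

\section{The IFRA and NBU classes}\label{nbu}

Daley's bound for NBUE laws behaves like $\sqrt{2\rho}$ when $\rho$ is small. The symmetry of the NBU inequality removes the factor $\sqrt2$.

\begin{theorem}\label{nb}
If $X$ is NBU, then $d_K(X)\leq\sqrt\rho+6\rho$. For both the NBU and the IFRA class, the supremum of $d_K(X)$ over laws with a given $\rho$ is $\sqrt\rho+O(\rho)$ as $\rho\to0$.
\end{theorem}

\begin{proof}
Write $D=d_K(X)$, and assume that $D>\sqrt\rho$, since otherwise there is nothing to prove. By (\ref{lower}), $D$ is the second supremum in (\ref{two}). This supremum is attained, because $P(X\geq t)$ is upper semicontinuous. Choose $t$ with $\delta=D$, and let $I=[\lambda,t]$. From (\ref{coord}), (\ref{rho}) and (\ref{local}) we have
\begin{equation}\label{Dbd}
D\leq y,\qquad D^2\leq yu^2\leq2\rho.
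\end{equation}

The kernel $K(x,z)=\Fb(x)\Fb(z)-\Fb(x+z)$ is symmetric and non-negative, and
\[
\int_0^\infty K(x,z)\,dz=\Fb(x)-\Gb(x).
\]
Its total integral is therefore $\rho$. By (\ref{local}), its integral over each of the strips $I\times[0,\infty)$ and $[0,\infty)\times I$ is at least $yu^2/2$. On their intersection, (\ref{lower}) gives
\[
K(x,z)\leq(e^{-x}+D)(e^{-z}+D)-e^{-x-z}+\rho\leq2Dy+2D^2\leq4Dy.
\]
Hence $\rho\geq yu^2(1-4D)$. Together with (\ref{Dbd}), this yields $D^2\leq\rho+4D^3$ when $D<1/4$, and that inequality is trivial when $D\geq1/4$. Using (\ref{Dbd}) once more, we obtain $D^2\leq\rho(1+8\sqrt{2\rho})$, and so $D\leq\sqrt\rho+4\sqrt2\,\rho$.

For the lower bound, take $0<w<1$ and let $\theta$ solve $\theta e^{-w/\theta}=1-w$. Set $\Fb(x)=1$ for $x<w$ and $\Fb(x)=e^{-x/\theta}$ for $x\geq w$. This law is IFRA with mean one. As $w\to0$ we have $\theta=1-w^2/2+O(w^3)$, and so
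\[
\rho=\frac{w^2}{2}+(1-w)(1-\theta)=w^2+O(w^3).
\]
By continuity every small positive value of $\rho$ occurs, and $d_K(X)\geq1-e^{-w}=\sqrt\rho+O(\rho)$.
\end{proof}

\begin{remark}
We have not found the exact bound at fixed $\rho$ for these two classes. There is no total variation bound for NBU laws: a geometric variable on $\{1,2,\ldots\}$ is NBU, can have $c$ arbitrarily close to one, and has $d_{TV}(X)=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} Barlow, R. E. and Marshall, A. W. (1964). Bounds for distributions with monotone hazard rate, I and II. \emph{Ann. Math. Statist.} \textbf{35}, 1234--1274.

\bibitem{BP} Barlow, R. E. and Proschan, F. (1975). \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, New York.

\bibitem{B83} Brown, M. (1983). Approximating IMRL distributions by exponential distributions, with applications to first passage times. \emph{Ann. Probab.} \textbf{11}, 419--427.

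\bibitem{B87} Brown, M. (1987). Inequalities for distributions with increasing failure rate. In \emph{Contributions to the Theory and Application of Statistics}, ed. A. E. Gelfand. Academic Press.

\bibitem{B15} Brown, M. (2015). Sharp bounds for exponential approximations under a hazard rate upper bound. \emph{J. Appl. Probab.} \textbf{52}, 841--850.

\bibitem{BG} Brown, M. and Ge, G. (1984). Exponential approximations for two classes of aging distributions. \emph{Ann. Probab.} \textbf{12}, 869--875.

\bibitem{CH} Cheng, K. and He, Z. (1989). On proximity between exponential and DMRL distributions. \emph{Statist. Probab. Lett.} \textbf{8}, 55--57.

\bibitem{D88} Daley, D. J. (1988). Tight bounds on the exponential approximation of some aging distributions. \emph{Ann. Probab.} \textbf{16}, 414--423.

\bibitem{D16} Daly, F. (2016). Compound geometric approximation under a failure rate constraint. \emph{J. Appl. Probab.} \textbf{53}; arXiv:1504.06498.

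\bibitem{GZ} Grechuk, B. and Zabarankin, M. (2026). Sharp Chebyshev inequalities for log-concave densities and distribution functions. arXiv:2612.03524.

\bibitem{HW} Hall, W. J. and Wellner, J. A. (1981). Mean residual life. In \emph{Statistics and Related Topics}. North-Holland, Amsterdam, pp. 169--184.

\bibitem{KN} Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. \emph{Pacific J. Math.} \textbf{13}, 1251--1279.

\bibitem{K} Keilson, J. (1979). \emph{Markov Chain Models: Rarity and Exponentiality}. Springer, New York.

\bibitem{O} Obretenov, A. (1981). Upper bound of the absolute difference between a discrete IFR distribution and a geometric one. As cited in Daly (2016).

\bibitem{PR} Pek\"oz, E. A. and R\"ollin, A. (2011). New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} \textbf{39}, 587--608.

\bibitem{P} Pinelis, I. (2026). Exact bounds on the distribution function of isotropic log-concave distributions. arXiv:2610.10289.

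\end{thebibliography}

\end{document}
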